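\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\uAdS}{\widetilde{\operatorname{AdS}}_3}
\newcommand{\id}{\operatorname{id}}

\title{Cosmic censorship for point particles in AdS spacetimes of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the evolution of finitely many massive particles in an asymptotically AdS spacetime of dimension $2+1$, from arbitrary initial data on a disk. Colliding particles merge whenever the result can be a particle. We prove weak cosmic censorship for this system: the boundary at infinity of the maximal development is complete. No symmetry, smallness or genericity is assumed. The singularities and closed causal curves that particles can create are therefore never visible from infinity. We also prove that no black hole forms if the total mass and angular momentum satisfy $M<|J|$.
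\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Point particles in dimension three}

A vacuum solution of Einstein's equations in dimension three, with cosmological constant $-1$, is locally isometric to the anti-de Sitter (AdS) space. A point mass appears as a cone singularity of angle less than $2\pi$ along a time-like line \cite{DJ}. The relativistic $N$-body problem thus becomes a question about singular geometric structures.

Barbot, Bonsante and Schlenker \cite{BBS} developed the local theory of these structures. They classified the singular lines and their collisions, and extended to this setting global hyperbolicity and maximal extensions. In \cite{BBS2} they described the deformations of a spacetime with collisions, in the spirit of the work of Mess \cite{Mess}. This leaves open how far the maximal extension reaches.

Explicit solutions show that it can end. Particles which collide with enough energy create the singularity of a BTZ black hole \cite{BTZ,Mat,Lin}. Particles which narrowly miss each other can create closed time-like curves, as Gott found in the flat case \cite{Gott} and Holst and Matschull in the AdS case \cite{HM}. There are even AdS spacetimes with two particles in which such curves reach infinity \cite{DG}, although they do not evolve from initial data.

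\subsection{Cosmic censorship}

The weak cosmic censorship conjecture of Penrose \cite{Pen} predicts that such pathologies, if they evolve from generic regular data, stay inside black holes. In its usual formulation, it asserts that the boundary at infinity of the maximal development is complete.

For point particles, the evidence has come from the exact solutions above, which have either two particles or a single simultaneous collision. Carroll, Farhi, Guth and Olum \cite{CFGO} showed that an open flat universe with time-like total momentum contains no Gott pair. Hawking's chronology protection theorem \cite{Haw} assumes that the Cauchy horizon is compactly generated, and Raeymaekers \cite{Ray} treats stationary, rotationally symmetric spacetimes. For a different matter model, the scalar field, Cicortas \cite{Cic} recently proved the conjecture in $2+1$ dimensions for generic circularly symmetric data. He also showed that those solutions stay regular below the BTZ threshold.

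Here we prove the conjecture for point particles, without symmetry and for all data. Take any number of particles, with any masses, positions and velocities, on an asymptotically AdS space-like disk. Let colliding particles merge whenever the result can be a massive particle. We show that
\begin{itemize}
\item \emph{the boundary at infinity of the maximal development is complete} (Theorem \ref{tm:main}),
\item \emph{in any extension, no Cauchy horizon and no closed causal curve is visible from that boundary} (Corollary \ref{cr:chrono}),
\item \emph{if $M<|J|$, no black hole forms, and the particles which do not merge exist for an infinite proper time} (Theorem \ref{tm:threshold}).
\end{itemize}
Since singularities do form when $M$ is large, the first statement is not a consequence of global regularity. The steps of the proof are as follows.

\subsection{Positivity of the holonomy}

Section \ref{sc:holonomy} turns the positivity of the masses into an inequality between homeomorphisms of the line. It bounds the holonomy of every simple loop in terms of the holonomy at infinity, however much the particles have been braided. Positivity in the universal cover of $\operatorname{PSL}(2,\R)$ was used in this way in \cite{CFGO}. In the elliptic case it is closely related to the compact components of character varieties found by Deroin and Tholozan \cite{DT}. Above the black hole threshold compactness fails, but a Harnack type inequality survives.

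\subsection{Light rays seen from infinity}

In Section \ref{sc:rays} we deduce that the redshift of a particle stays bounded during any finite time at infinity. We also control the past light cone of a point at infinity. That cone plays the role of a Ford domain, and the estimate is an analog of Shimizu's lemma.

\subsection{Conical pasts}

Section \ref{sc:cones} treats the singular points whose past is a cone. Using the HS-surfaces of \cite{BBS}, we show that such a point is either removable or seen in at most countably many directions.

\subsection{Completeness of infinity}

In Section \ref{sc:complete} we describe a point by the curve along which its light cone meets infinity, as in \cite{EH}. If infinity were incomplete, an arc of its future edge would come from the common end of some particles. The main difficulty is that those particles might wind around each other infinitely often, as in a non-collision singularity of celestial mechanics. We exclude this, so that Section \ref{sc:cones} applies.

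\subsection{The black hole threshold}

Section \ref{sc:threshold} shows that, when $M<|J|$, the region not yet seen from infinity loses area at a definite rate, and so disappears.

\section{Preliminaries}

\subsection{The AdS space and its boundary}

We refer to \cite{Mess,BBS} for background. Let $\A$ be the universal cover $\uAdS$ with its conformal boundary attached. We write boundary points as $q=(t,\phi)$, and use the same letter for the isotropic vector $(\cos t,\sin t,\cos\phi,\sin\phi)$ of $\R^{2,2}$, with signs $(-,-,+,+)$. In the null coordinates $x^\pm=\phi\pm t$,
\begin{equation}\label{eq:product}
\langle q,q'\rangle=-2\sin(\Delta x^+/2)\sin(\Delta x^-/2).
\end{equation}

Let $G$ be the universal cover of $\operatorname{PSL}(2,\R)$. It acts on $\R$, with center generated by $\delta:x\mapsto x+2\pi$. We write $g\leq g'$ if $gx\leq g'x$ for all $x$. The rotations $R_a(\theta)\in G$ about $a\in\HH^2$ satisfy $R_a(2\pi)=\delta$. If $a$ has polar coordinates $(d,\xi)$, they form the flow of the vector field
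$$v_a(x)=\cosh d-\sinh d\,\cos(x-\xi).$$
Note that the supremum norm $\|v_a\|=e^d$ bounds $|v_a'|$.

The group $G\times G$ acts isometrically on $\A$, and on the boundary by $(x^+,x^-)\mapsto(g_+x^+,g_-x^-)$. The future light cone of $z\in\uAdS$ meets the boundary along a space-like curve $t=F_z(\phi)$. This curve is also the graph $x^+=z(x^-)$ of an element of $G$, which we identify with $z$. The time-like geodesics through $z$ are the curves $s\mapsto R_a(2s)z=zR_b(2s)$, where $a=zb$. We call $a$ and $b$ the left and right \emph{centers} of the geodesic. The rotations about it are $(R_a(\theta),R_b(\theta))$.

The past light cone of $q=(t,\phi)$ is the light-like plane $q^\perp$. We parameterize it by
$$z=\cosh y\;n+\sinh y\;e+r\,q,\qquad n=(\sin t,-\cos t,0,0),\quad e=(0,0,-\sin\phi,\cos\phi).$$
Its generators are the lines $y=\text{const}$, and its degenerate metric is $dy^2$. Differentiating the equation $\langle z,q\rangle=0$ gives
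\begin{equation}\label{eq:jet}
F_z'(\phi)=-\tanh y,\qquad F_z''(\phi)=r/\cosh^3y.
\end{equation}
Moreover, for $0<\epsilon<\pi$,
\begin{equation}\label{eq:near}
z\in J^+(q-\epsilon\partial_t)\iff r\geq\cosh y\,\cot(\epsilon/2).
\end{equation}

\subsection{Spacetimes with particles}

We use three local models.
\begin{itemize}
\item The space $\A$.
\item The \emph{particle} $\cP_\theta$, for $0<\theta<2\pi$. It is a wedge of angle $\theta$ about a time-like geodesic of $\uAdS$, with its sides glued. Its \emph{mass} is $m=2\pi-\theta$.
\item The \emph{fusion}. The past of a singular point of $\cP_\theta$ is locally a cone $-d\rho^2+\sin^2\rho\;g_H$, where $H$ is the hyperbolic plane with one cone point of angle $\theta$. Replace $H$ by a complete hyperbolic disk with an isometric end and with several cone points, all of angle less than $2\pi$.
\end{itemize}
In the terms of \cite{BBS}, a fusion is a positive, causally regular interaction of massive particles with a single outgoing particle.

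\begin{defi}
A \emph{spacetime} is an oriented, time-oriented Hausdorff manifold locally isometric to those models. The points which correspond to $\partial\A$ form its \emph{boundary at infinity} $\cI$. The other points are \emph{interior}. Points which lie on no particle are \emph{regular}.
\end{defi}

In each model the relation $\ll$ is open, the relation $\leq$ is closed, and small causal diamonds are compact. A chain of these relations containing one $\ll$ gives $\ll$. So elementary causality theory, including the limit curve theorem, holds as usual. Because the angles are less than $2\pi$, a causal curve which crosses a particle is not achronal. Neither is a causal curve which meets $\cI$ between its endpoints without being contained in $\cI$.

\subsection{Maximal developments}

\begin{defi}
An \emph{initial datum} is a germ of spacetime without fusion along a space-like closed disk $\Sigma$, transverse to $\cI$, with $\partial\Sigma=\Sigma\cap\cI$, and meeting $N\geq1$ particles. A \emph{development} of a space-like surface $V$, given with such a germ, is a spacetime with past boundary $V$ which induces this germ, and in which every past inextendible causal curve ends on $V$.
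\end{defi}

In a development, $\leq$ is a closed partial order and compact sets have compact causal pasts.

\begin{prop}\label{pr:max}
Every initial datum has a unique inextendible development $X$. Let $V$ be an open subset of a space-like Cauchy surface of $X$, containing no fusion. Then every development of $V$ embeds in $X$, by a map which is the identity on $V$.
\end{prop}

\begin{proof}
We recall the argument of Choquet-Bruhat and Geroch (see \cite[\S6.5]{BBS} and \cite{Sbi}), to check that fusions do no harm. The point is that the local model at $x$ is determined by the germ of $I^-(x)$. At a fusion, $H$ is the space of time-like geodesics arriving at $x$, and it determines $\theta$.

An inextendible development $X$ exists by Zorn's lemma. Let $W$ be a development of $V$, and let $U\subset W$ be the largest open past set containing $V$ which embeds in $X$. Glue $W$ to $X$ along $U$. If the result is Hausdorff, it is a development of $\Sigma$, hence equal to $X$, and $U=W$.

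Otherwise some $w\in\partial U$ cannot be separated from some $x\in X$, and the embedding maps $I^-(w)$ onto $I^-(x)$. As $J^-(w)$ and $J^-(x)$ are compact, every point of $\partial U\cap J^-(w)$ has such a partner. We can therefore choose $w$ minimal for $\leq$, so that $J^-(w)\setminus\{w\}\subset U$. The models at $w$ and $x$ agree. So the embedding extends to $U\cup I^-(w')$ for $w'$ slightly in the future of $w$, a contradiction. Uniqueness is the case $V=\Sigma$.
\end{proof}

\begin{remark}
Without fusions, the head-on collision of two slow particles would stop the development for a trivial reason. We make no assumption on the way particles approach each other. Anything that is not a fusion, such as a collision which starts a BTZ-like singular line, is absent from $X$ and counts as a singularity.
\end{remark}

From now on $X$ is this maximal development. Each fusion lowers the number of particles, so there are at most $N-1$ of them. Removing the causal past of $\Sigma$ and of the fusions leaves a globally hyperbolic open future set $X_+$. Its Cauchy surfaces are closed disks, since passing a fusion replaces a disk by a disk.

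The double of $X_+$ along $\cI$ is conformally smooth near $\cI$. We apply to it the splitting theorem of \cite[\S6.4]{BBS}, which involves only the light cones (see also \cite{BS}). This gives
$$X_+=D\times\R,$$
where $D$ is the closed Euclidean disk. The second coordinate $\tau$ is a smooth time function, whose level sets $S_k=\{\tau=k\}$ are space-like Cauchy surfaces. The vertical lines are time-like, and the particles and $\cI$ are unions of vertical lines. In the smooth structure of \cite[\S6.1]{BBS}, the metric of each $S_k$ is bounded below by a multiple of the Euclidean metric of $D$. We say that a point is \emph{late} if $\tau$ is large there.

\subsection{The boundary at infinity}

The developing map sends the universal cover of $\cI$ to the $(x^+,x^-)$-plane. Each coordinate restricts on $\partial\Sigma$ to the developing map of a real projective structure. Let $I_\pm\subset\R$ be its image and $\gamma_\pm\in G$ its holonomy, so that $\gamma_\pm x>x$ on $I_\pm$. A point of $\cI$ is determined by the lifts of the two null lines joining it to $\partial\Sigma$. So $\cI$ is a past subset of the future of $\partial\Sigma$ in the cylinder
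$$\cC=(I_+\times I_-)/\langle(\gamma_+,\gamma_-)\rangle.$$

\begin{defi}
$\cI$ is \emph{complete} if it is the whole future of $\partial\Sigma$ in $\cC$.
\end{defi}

The holonomy of a projective circle either has no fixed point in $\R$, or it is parabolic or hyperbolic and the image is an interval between consecutive fixed points \cite[\S3.3.1]{BBS}. In the second case the circle has \emph{degree $0$}. Lemma \ref{lm:positive} below gives $\gamma_\pm<\delta$. So in the first case $\gamma_\pm$ is a rotation of angle $\theta_\pm<2\pi$, and $I_\pm=\R$.

The total \emph{mass} $M$ and \emph{angular momentum} $J$ are defined by
$$M\pm J=-(\theta_\pm/2\pi)^2,\qquad 0,\qquad\text{or}\qquad(\ell_\pm/2\pi)^2,$$
according as $\gamma_\pm$ is a rotation, parabolic, or hyperbolic with translation length $\ell_\pm$. Then $\cC$ is the conformal boundary of the BTZ metric with parameters $M,J$ \cite{BTZ}. Completeness means that the stationary observers at infinity exist for all future time.

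\section{Holonomy of simple loops}\label{sc:holonomy}

\subsection{The basic inequality}

Let $q\in\cI\cap X_+$. A lift of $q$ to $I_+\times I_-$ fixes the developing map near $q$. A regular loop in $X_+$ based at $q$ is \emph{simple} if it projects to a counterclockwise Jordan curve in $D$. Simple arcs from $q$ to a particle are defined in the same way. Developing along such an arc sends the particle to a time-like geodesic.

\begin{lemma}\label{lm:positive}
The inverse of the holonomy has a lift to $G\times G$ with the following property. Let a simple loop enclose particles of masses $m_1,\dots,m_k$, with $k\geq1$, and let $g=(g_+,g_-)$ be the corresponding element. Join $q$ to those particles by disjoint simple arcs inside the loop, and let $a_i$ be their left centers. Then, for a suitable order,
$$g_+=R_{a_1}(m_1)\cdots R_{a_k}(m_k),\qquad\id<R_{a_i}(m_i)\leq g_+\leq\delta\gamma_+^{-1}.$$
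The same holds for $g_-$, with the right centers and $\gamma_-$.
\end{lemma}

\begin{proof}
The group $G\times G$ acts on the universal cover of the bundle of conformal frames of $\A$, and $(\delta,\delta)$ acts as one full turn. A constant vector field on $D$ and the normals to the $S_k$ define a field of frames on the regular part of $X_+$. Developing this field lifts the holonomy to $G\times G$.

Consider a small circle about a particle of angle $\theta$, or the circle $\partial D$. With the radial frame, the lifted holonomy would be $(R_a(\theta),R_b(\theta))$, respectively $(\gamma_+,\gamma_-)$. Our frame makes one turn less. So the left components of the inverse holonomies are $R_a(2\pi-\theta)$ and $\delta\gamma_+^{-1}$. This gives the product formula.

Completing the system of arcs expresses $\delta\gamma_+^{-1}$ as the product of $g_+$ and of similar rotations for the other particles. A product of increasing maps which are all $\geq\id$ is at least as large as each factor.
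\end{proof}

\subsection{Uniform estimates}

\begin{cor}\label{cr:harnack}
For each compact $K\subset I_+\times I_-$ there is $c>0$ such that the following holds for all $q=(x^+,x^-)\in K$ which project to $\cI\cap X_+$.
\begin{enumerate}
\item The centers of a particle developed along a simple arc from $q$ satisfy $v_a(x^+)\geq c\|v_a\|$ and $v_b(x^-)\geq c\|v_b\|$.
\item If $g$ corresponds to a simple loop at $q$ enclosing at least one particle, and $q'=g^{\pm1}q$, then $|\langle q,q'\rangle|\geq c$.
\end{enumerate}
\end{cor}

\begin{proof}
Only finitely many masses occur. Suppose that $a_n$ tends to a point $\xi$ of $\partial\HH^2=\R/2\pi\Z$. For $x\not\equiv\xi$, the point $R_{a_n}(m)x$ tends to the first lift of $\xi$ after $x$, and $R_{a_n}(m)^{-1}x$ to the last lift before $x$. Also $v_{a_n}/\|v_{a_n}\|\to(1-\cos(x-\xi))/2$.

If $R_{a_n}(m)\leq\delta\gamma_+^{-1}$, then letting $x$ decrease to a lift of $\xi$ gives $\gamma_+\xi\leq\xi$. So no lift of $\xi$ lies in $I_+$. By compactness, (1) follows, and $R_a(m)^{\pm1}$ moves $x^+$ by an amount bounded below.

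By Lemma \ref{lm:positive}, $g_+^{\pm1}$ also moves $x^+$ by an amount bounded below. It moves it by at most $2\pi-\min(\gamma_+x^+-x^+,\,x^+-\gamma_+^{-1}x^+)$. The same holds on the right, and (2) follows from \eqref{eq:product}.
\end{proof}

\section{Light rays reaching infinity}\label{sc:rays}

In this section we fix a compact set $K\subset I_+\times I_-$. The letter $q$ denotes a point of $\cI\cap\{\tau\geq0\}$ with a lift in $K$. We enlarge $K$ so that it contains all earlier lifted points with $\tau\geq0$. Constants may depend on $K$.

\subsection{Rays and bigons}

\begin{defi}
A \emph{ray} is an achronal causal curve in $X_+$ from an interior point $x$ to a point $q$ of $\cI$.
\end{defi}

A ray from $x$ to $q$ exists if and only if $q\in J^+(x)\setminus I^+(x)$. It is a null geodesic which meets no particle, except possibly at $x$. Developing along it from $q$ gives the \emph{developed position} $z\in q^\perp$ of $x$, with parameters $(y,r)$. We call $F_z'(\phi)=-\tanh y$ the \emph{slope} of the ray. If $x$ lies on a particle, we also get a developed world line and velocity. We will use the following facts.

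\begin{enumerate}
\item[(R1)] The rays from a given point, or to a given point, lie in an achronal set. They project to simple arcs in $D$. Two of those arcs meet only at their ends, unless one contains the other.
\item[(R2)] Two distinct rays from $x$ to $q$ form a \emph{bigon}, whose projection bounds a disk $\Delta$. The interior of $\Delta$ contains a particle, for otherwise the two developed positions, and hence the two rays, would agree. So there are at most $N+1$ rays from $x$ to $q$.
\item[(R3)] If $x_n$ tends to an interior point $x$ and $q_n\to q$, then rays from $x_n$ to $q_n$ subconverge to a ray from $x$ to $q$, together with their developed positions. Conversely, the null geodesics of $\A$ close to a developed ray lift to $X$. If $x$ is on a particle, this applies to those which start on the developed world line.
\end{enumerate}

\subsection{The redshift of a particle}

An \emph{upper barrier} for a function at a point is a smooth function which agrees with it there and is no smaller nearby. A continuous function of one variable is concave if it has at each point an upper barrier with non-positive second derivative.

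\begin{lemma}\label{lm:redshift}
Consider all rays from particles in $\{\tau\geq1\}$ to points of $K$. The developed positions and velocities lie in a compact subset of the unit tangent bundle of $\uAdS$.
\end{lemma}

\begin{proof}
Let $x(s)$ be a particle parameterized by proper time, with $\tau(x(0))=0$. Take a ray from $x(s_1)$ to $(x_1^+,x_1^-)$. The number $s_1$ is bounded below. For $0\leq s\leq s_1$, let $w(s)$ be the least number such that $(w(s),x_1^-)$ projects into $J^+(x(s))$. This point lies in $K$ and is the end of a ray from $x(s)$. Also $w(s_1)=x_1^+$, since a broken null curve is not achronal.

Let $a$ be the left center given by a ray to $(w(s),x_1^-)$. By (R3), $\beta(\sigma)=R_a(2\sigma)w(s)$ is an upper barrier for $w(s+\sigma)$ at $\sigma=0$. As $\leq$ is closed, $w$ is also lower semi-continuous, hence continuous. We have $\beta'=2v_a$ and $\beta''=4v_av_a'$. So Corollary \ref{cr:harnack}(1) gives $|\beta''(0)|\leq C\beta'(0)^2$.

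It follows that $-e^{-Cw}$ is concave on $[0,s_1]$. Since $w$ is bounded, the barriers at $s_1$ have bounded derivative. By Corollary \ref{cr:harnack}(1) again, $\|v_a\|$ is bounded, and so is $a$. Exchanging the two null directions bounds $b$. Finally $z\in G$ is bounded, because it sends $b$ to $a$ and $x_1^-$ to $x_1^+$.
\end{proof}

\subsection{The past light cone of a point at infinity}

Let $\lambda_y$ be the past-directed null geodesic issued from $q$ with parameter $y$. Its short initial segments are rays. If there is a longest segment which is a ray, we call its origin the \emph{terminal point} $x(y)$, and write $(y,r(y))$ for its parameters. A point on a particle is terminal, and so is the vertex of a bigon.

\begin{lemma}\label{lm:terminal}
A terminal point lies on a particle or is the vertex of a bigon. In both cases there is a point $q'$ as in Corollary \ref{cr:harnack}(2) such that
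\begin{equation}\label{eq:terminal}
r(y)=-\frac{\langle\cosh y\;n+\sinh y\;e,\;q'\rangle}{\langle q,q'\rangle}.
\end{equation}
In particular $|r(y)|\leq C\cosh y$.
\end{lemma}

\begin{proof}
Suppose that $x(y)$ is regular. Points $x_n\to x(y)$ further along $\lambda_y$ lie in $I^-(q)$. So they have rays to points $q_n=q-\epsilon_n\partial_t$, where $\epsilon_n>0$ tends to $0$. Those rays subconverge to a ray from $x(y)$ to $q$. If this limit were on $\lambda_y$, the developed position of $x_n$ would lie on the disjoint past light cones of $q$ and $q_n$. So there is a bigon.

In the chart obtained along $\lambda_y$, the second ray ends at $q'=g^{\pm1}q$, where $g$ corresponds to the bigon. If instead $x(y)$ is on a particle, its developed position is fixed by the holonomy $g$ of a thin loop around the ray, and we take $q'=gq$. In both cases the developed position is orthogonal to $q'$.
\end{proof}

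\begin{lemma}\label{lm:collar}
There is $\epsilon_0>0$ with the following property. Let $q_-=q-\epsilon\partial_t$, with $0<\epsilon\leq\epsilon_0$ and $\tau(q_-)\geq0$. Then $I^+(q_-)\cap I^-(q)$ is isometric to the corresponding region of $\A$. A ray to $q$ whose developed position is in $J^+(q_-)$ starts in $J^+(q_-)$.
\end{lemma}

\begin{proof}
Choose $\epsilon_0$ so that $\cot(\epsilon_0/2)$ exceeds the constant of Lemma \ref{lm:terminal}. By \eqref{eq:near}, no terminal point then develops into $J^+(q_-)$.

Let $q$ move upwards from $q_-$. Consider the property that the closed diamond of $\A$ between $q_-$ and $q$ immerses isometrically in the regular part of $X$, with all generators of its upper boundary being rays. It holds initially. It is closed: diamonds of $X$ are compact, limits of rays are rays, and the limit rays cannot start on a particle since they contain no terminal point. It is open: the immersion extends to slightly larger diamonds, and the new generators are rays since they too contain no terminal point.

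So the property always holds. The immersion is injective, because a point which is not terminal has only one ray to a given point. Finally, a time-like curve from $q_-$ can leave the image only by leaving $J^-(q)$.
\end{proof}

\begin{lemma}\label{lm:thin}
For each $k\geq0$ there is $\eta>0$ with the following property. Consider a bigon from $x$ to $q$ with $\tau(x)>k+1$, whose sides have parameters $(y_0,r_0)$ and $(y_1,r_1)$, with $0<y_1-y_0<\eta$. Then
\begin{enumerate}
\item every enclosed particle meets $\partial J^-(q)$ in $\{\tau>k\}$,
\item $|r_1-r_0|\leq C(y_1-y_0)\max_i\cosh y_i$, with $C$ independent of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\partial J^-(q)\cap X_+$ is the graph of a continuous function $\omega:D\to[-\infty,\infty)$, and $\omega>k+1$ on $\partial\Delta$. By (R1), the points of the graph over $\Delta$ lie on the $\lambda_y$ with $y_0\leq y\leq y_1$. Each $\lambda_y$ meets $S_{k+1}$ at most once, and the metric of $q^\perp$ is $dy^2$. So the set $L=\{\omega=k+1\}\cap\Delta$ has length at most $\eta$ in $S_{k+1}$.

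Suppose that $\omega(\xi)\leq k$ for some $\xi\in\Delta$. The chronological future of $(\xi,k)$ misses $J^-(q)$. Hence $\omega<k+1$ on a disk about $\xi$, whose radius depends only on $k$. The set $L$ separates this disk from $\partial\Delta$, so its length is bounded below. For $\eta$ small this is absurd. Thus $\omega>k$ on $\Delta$, which proves (1).

The graph over $\Delta$ is now compact, and meets $\cI$ only at $q$. So $\lambda_y$ has a terminal point for every $y\in[y_0,y_1]$. We claim that $r(y)$ is continuous. Let $y_n\to y$. By Lemma \ref{lm:terminal} and (R3), the points $x(y_n)$ subconverge to an interior point $x'$ of the ray from $x(y)$ to $q$. If $x'\neq x(y)$, then $x'$ is regular and has a single ray to $q$. By (R3) the same holds for $x(y_n)$ when $n$ is large, contradicting Lemma \ref{lm:terminal}. This proves the claim.

By (R2), $x(y)$ is regular for all but finitely many $y$. Near such a point, the past side of the plane $q'^\perp$ lies in $I^-(q)$. So the nearby generators stop being rays no later than they cross this plane. In other words the right side of \eqref{eq:terminal}, with $q'$ fixed, is a lower barrier for $r$. Its derivative is at most $C\cosh y$ in absolute value. A continuous function with such barriers outside a finite set satisfies (2).
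\end{proof}

\section{Conical pasts}\label{sc:cones}

\subsection{Terminal pasts}

A \emph{terminal past} is a set $P=I^-(c)$, where $c$ is a future inextendible time-like curve in $X_+$. We write $P_k=P\cap\{\tau>k\}$. This set is connected.

\begin{lemma}\label{lm:minimal}
Every terminal past contains a minimal one. If $P$ is minimal and $x\in P$, then all sufficiently late points of $\overline P$ lie in $I^+(x)$.
\end{lemma}

\begin{proof}
As $D$ is compact, a closed past set with arbitrarily late points contains a vertical line. Such lines form a compact subset of $D$. So, by Zorn's lemma, there are minimal sets among the pasts of the vertical lines contained in a given terminal past. They are minimal among all terminal pasts.

If the second statement failed, the closed past set $\overline P\setminus I^+(x)$ would contain a vertical line. Its past would be contained in $P$ and would miss $x$.
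\end{proof}

\subsection{Cones over HS-surfaces}

Each point $p\in\A$ is the origin of a conformal chart with values in $\R^{2,1}$. For interior $p$, the chart is $\{\langle u,u\rangle<1\}$ with the metric $4\langle du,du\rangle/(1-\langle u,u\rangle)^2$, and the stabilizer of $p$ acts linearly. For $p\in\partial\A$, it is the half-space $\{u_2\geq0\}$ with the metric $\langle du,du\rangle/u_2^2$. Lines through the origin are called \emph{radial}.

Recall from \cite[\S3]{BBS} that an HS-surface is a surface modelled on the sphere of half-lines of $\R^{2,1}$. It splits into past and future hyperbolic regions and de Sitter regions, separated by curves of photons.

\begin{defi}
A terminal past $P=I^-(c)$ is \emph{conical} with vertex $p$ if, for some $k$, there is a developing map of $P_k$ such that
\begin{itemize}
\item its holonomy fixes $p$, and is trivial if $p\in\partial\A$,
\item $\overline P\cap\{\tau>k\}$ develops into the chart centered at $p$,
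\item the particles develop into radial lines, and $c$ develops onto a radial segment ending at $p$.
\end{itemize}
\end{defi}

We identify the null directions at different points of a particle by parallel transport.

\begin{prop}\label{pr:cone}
Let $P=I^-(c)$ be conical.
\begin{enumerate}
\item Either $P_k$ contains a particle, or its holonomy is non-trivial.
\item If $c$ is a particle, there are at most countably many null directions in which all sufficiently late points of $c$ emit a ray.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The link.} The vertical lines which meet $P_k$ form, in $\{\tau>k\}$, a neighborhood of $\overline P\cap\{\tau>k\}$. It can be pushed vertically into $P_k$, so the developing map extends to it with the same holonomy.

Every point of $P_k$ is in the past of $c$, so $P_k$ develops into $I^-(0)$. Each point of $\overline P\cap S_{k+1}$ is the origin of a future causal curve in $\overline P$, so it develops into $J^-(0)\setminus\{0\}$. The radial lines are therefore transverse to $S_{k+1}$ on a neighborhood $V$ of this compact set. Radial projection makes $V$ an HS-surface, with cone points at the particles. It is a section of the flat cone $e(V)$ over it, and the germs of $X$ and $e(V)$ along $V$ are conformally identified.

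Following the radial lines to the past embeds $P\cap\{\tau\geq k+1\}$ in the part $e^+$ of $e(V)$ between $V$ and the vertex. A past-directed time-like path in $e^+$ which starts in the image stays in it. Indeed its lift remains in the past set $P$ and above $S_{k+1}$, so it always has an endpoint in $P$.

Let $H$ be the past hyperbolic region of $V$ which meets $c$. The cone over $H$ has the flat metric $-d\rho^2+\rho^2g_H$, and $\rho\to0$ along the radial line $c$. So every point of $H$ is reached by a past-directed time-like path in $e^+$ from a point of $c$ close to the vertex. Hence $H\subset P$. It follows that $\overline H$ is a compact surface in $V$, bounded by curves of photons, and by arcs of $\cI$ if $p\in\partial\A$.

\emph{Proof of (1).} Suppose that there is no particle and no holonomy. The developing map sends $\overline H$ to the closed hyperbolic disk, or half-disk. It is a local homeomorphism preserving the boundary, hence a homeomorphism. So a neighborhood of $\overline H$ in $V$ embeds in $\A$, and $\overline H$ is a full cross-section of $J^-(p)$. For $p'$ slightly in the future of $p$, the part of $I^-(p')$ above this surface is a development of an open subset of $V$. It contains $p$, and it embeds in $X$ by Proposition \ref{pr:max}. So $c$ has an endpoint in $X$, a contradiction.

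\emph{The ends of $H$.} Now let $c$ be a particle. Each boundary circle of $H$ is a projective circle. Suppose that one of them has a holonomy $\gamma$ without fixed point, so that $\gamma>\id$. The surface $\overline H$ is planar, and we draw it with this circle outermost. We repeat the computation of Lemma \ref{lm:positive}, with $G$ acting on the universal cover of the unit tangent bundle of $\HH^2$. It expresses $\delta\gamma^{-1}$ as a product of rotations $R_{a_i}(m_i)$ and of one factor $\delta\gamma_j$ for each other boundary circle.

Here $\gamma_jx_j>x_j$ for some $x_j$, which implies $\delta\gamma_j>\id$. If such a factor occurred, we would get $\delta\gamma^{-1}x_j\geq\delta\gamma_jx_j>\delta x_j$, contradicting $\gamma>\id$. So $H$ is a disk and $\id<\gamma<\delta$. Its end is then that of a hyperbolic cone of angle less than $2\pi$. Thus a neighborhood of $\overline H$ embeds in a fusion or particle model, and we get a contradiction as in (1). Hence all boundary circles have degree $0$.

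\emph{Proof of (2).} Near each boundary circle, $e(V)$ is isometric to a neighborhood of $\{\nu=0\}$ in one of the flat spacetimes
$$-dU^2+dZ^2+U^2d\psi^2,\quad\nu=U+Z;\qquad\qquad-2\,dU\,dZ+U^2d\psi^2,\quad\nu=Z.$$
Here $U<0$ and $\psi$ is periodic. The two cases correspond to hyperbolic and parabolic holonomy. Attach the regions $\{\nu\geq0\}$ to the cone over $H$. We get a flat spacetime $E$, on which the dilations act.

Both $U$ and $\nu$ are non-decreasing along future causal curves. So, for small $\epsilon$, the union of the cone over $H$ with the regions $\{\nu<\epsilon\}$ is a past set, which $V$ separates. The part $W$ above $V$, with its AdS metric, is a development of an open subset of $V$. It therefore embeds in $X$. Any compact subset of $E$ is mapped into $W$ by all sufficiently strong contractions.

The null geodesics issued from $c$ in a given direction are the dilates of a single inextendible null geodesic $\lambda$ of $E$. If those issued from late points are rays, then $\lambda$ is achronal in $E$. Its projection to $H$ is then minimizing and leaves through an end. So $\lambda$ enters one of the regions $\{\nu>0\}$.

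There $U^2\dot\psi$ is constant. If it is not zero, then $U^2$, which is a product of two affine functions of the affine parameter, tends to $0$ in finite time, and $\psi$ diverges. So $\lambda$ contains two points with the same value of $\psi$ modulo its period. Their projections to the $(U,Z)$-plane are chronologically related, which contradicts achronality.

Therefore the projection of $\lambda$ to $H$ ends as a geodesic $\psi=\text{const}$. There is at most one such geodesic from the given cone point in each homotopy class, hence countably many in all.
\end{proof}

\begin{cor}\label{cr:vacuum}
Let $P$ be a minimal terminal past. It cannot happen that some $P_k$ contains no particle, has trivial holonomy, and develops into the past of a point of $\A$.
\end{cor}

\begin{proof}
Suppose it does, and write $P=I^-(c)$. The developed image of $c$ has an endpoint $p\in\A$. By Lemma \ref{lm:minimal}, the late points of $\overline P$ develop close to $p$, hence into its chart.

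Fix a late point $x_0$ of $c$. For each later point $x$ of $c$, the straight segment between the images of $x_0$ and $x$ lifts to a time-like curve from $x_0$ to $x$. Indeed the set of such $x$ is open, and it is closed because the diamonds are compact subsets of $P_k$.

As $x$ becomes late, those lifts converge to an inextendible curve $c'\subset\overline P$, which develops into the radial segment ending at $p$. By minimality $I^-(c')=P$, so $c'$ develops all the way to $p$. Thus $P$ is conical, contradicting Proposition \ref{pr:cone}(1).
\end{proof}

\section{Completeness of the boundary at infinity}\label{sc:complete}

Throughout this section we suppose that $\cI$ is not complete. Then $\cI\cap\{\tau\geq0\}$ is relatively compact in $\cC$. It is bounded above by a closed achronal curve, the \emph{edge}, and $\tau\to\infty$ at the edge.

\subsection{Regularity of the edge}

Choose a point of the edge at which a smooth time function of $\cC$, with space-like level curves, is minimal. Near a lift of this point we use the coordinates $(t,\phi)$ of $\partial\A$, and all estimates of Section \ref{sc:rays} apply. Here $\cI=\{t<T(\phi)\}$, where $T$ is $1$-Lipschitz and is touched from below at $\phi=0$ by a smooth space-like curve. Let $q_\phi=(T(\phi),\phi)$. We write $I^-(q_\phi)$ for the terminal past defined by the line $\phi=\text{const}$.

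The letter $A$ denotes a short compact interval of values of $\phi$. It is initially centered at $0$, and will be shrunk finitely many times. For a late interior point $x$, let $f_x(\phi)$ be the least $t$ such that $(t,\phi)\in J^+(x)$, or $T(\phi)$ if there is none. The function $f_x$ is $1$-Lipschitz. Compact sets have compact pasts, so
$$f_x\to T\quad\text{uniformly as }\tau(x)\to\infty.$$
Where $f_x(\phi)<T(\phi)$, there is a ray from $x$ to $(f_x(\phi),\phi)$. For each such ray, $F_z$ is an upper barrier for $f_x$ at $\phi$.

Fix $\epsilon<\epsilon_0/3$ so small that $q_0-4\epsilon\partial_t$ lies in our chart and in $\{\tau>0\}$. Put $q_-=q_0-2\epsilon\partial_t$, and take $|A|<\epsilon/4$. Call a terminal past \emph{admissible} if it lies in $I^-(q_\phi)$ for some $\phi\in A$, and is either minimal or the past of a particle.

\begin{lemma}\label{lm:concave}
Let $C_0=\cot(\epsilon/2)$. The function $T-C_0\phi^2/2$ is concave on $A$. So is $f_x-C_0\phi^2/2$, for all late interior points $x$ of an admissible past.
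\end{lemma}

\begin{proof}
Let $P\subset I^-(q_\phi)$ be admissible. We first show that $q_-\notin P$. Otherwise $P$ contains the earlier point $q_\phi-3\epsilon\partial_t$. Then the late points of $P$, respectively of the particle, lie in $I^+(q_\phi-3\epsilon\partial_t)\cap I^-(q_\phi)$. By Lemma \ref{lm:collar} this is a region of $\A$. That contradicts Corollary \ref{cr:vacuum} if $P$ is minimal, and is absurd for a particle.

Now take a ray from a late $x\in P$ to a point $q$ over $A$. Since $q_-\ll q-\epsilon\partial_t$, we have $x\notin J^+(q-\epsilon\partial_t)$. By Lemma \ref{lm:collar}, \eqref{eq:near} and \eqref{eq:jet}, the barrier satisfies $F_z''\leq C_0$ at $q$. So $f_x-C_0\phi^2/2$ is locally concave where $f_x<T$.

Suppose that $T-C_0\phi^2/2$ is not concave. Then for some affine $\ell$ and some interval $B\subset A$, the function $T-C_0\phi^2/2-\ell$ vanishes at the ends of $B$ and has a negative minimum on $B$, at a point $\phi_0$. Take a late $x$ in a minimal $P\subset I^-(q_{\phi_0})$. As $f_x(\phi_0)<T(\phi_0)$, the minimum of $f_x-C_0\phi^2/2-\ell$ on $B$ is attained only where $f_x<T$. It is not attained at the ends, since $f_x$ is close to $T$. But a concave function is locally constant near an interior minimum, so the set of minima is open and closed in $B$. This is a contradiction.

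Finally, where $f_x=T$, the upper barriers of $T$ are upper barriers of $f_x$. So $f_x-C_0\phi^2/2$ is concave on all of $A$.
\end{proof}

It follows that $T$ is differentiable at $0$, with $|T'(0)|<1$. We shrink $A$ so that the slopes of $T$ stay in a compact subset of $(-1,1)$. Convergence of concave functions implies convergence of their slopes. So we have:

\begin{enumerate}
\item[(S)] Let $P$ be admissible, and let $T$ be differentiable at an inner point $\phi$ of $A$. The slopes of the rays from $x\in P$ to the line $\phi=\text{const}$ tend to $T'(\phi)$ as $\tau(x)\to\infty$. The convergence is uniform on compact intervals in the interior of $A$ on which $T$ is $C^1$.
\end{enumerate}

\subsection{Critical particles}

Let $x_j(s)$ be a late part of the $j$-th particle, parameterized by proper time, and let $f_{j,s}=f_{x_j(s)}$. Where $f_{j,s}(\phi)<T(\phi)$, the developed world lines give upper barriers for $s\mapsto f_{j,s}(\phi)$. By Lemma \ref{lm:redshift}, their first derivatives lie between two positive constants and their second derivatives are bounded. So this continuous function of $s$ is bi-Lipschitz and semi-concave, uniformly in $\phi$.

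Let $s_j(\phi)$ be the supremum of the $s$ such that $f_{j,s}(\phi)<T(\phi)$, or the initial value of $s$ if there is none. Then $s_j(\phi)$ is finite, and $T(\phi)-f_{j,s}(\phi)$ is comparable to $s_j(\phi)-s$ for $s<s_j(\phi)$. Since $T-f_{j,s}$ is $2$-Lipschitz in $\phi$, the function $s_j$ is continuous. We can therefore shrink $A$ so that each particle is of one of two kinds.
\begin{itemize}
\item It is \emph{critical}: for all $\phi\in A$, $s_j(\phi)$ is the end of its world line.
\item Its points later than some $k_0$ lie in no $J^-(q)$ with $q\in\cI$ over $A$.
\end{itemize}
Together with Lemma \ref{lm:thin}(1), this gives:

\begin{enumerate}
\item[(B)] A bigon from a sufficiently late point to a point over $A$, whose two slopes are sufficiently close to a slope of $T$, encloses only critical particles.
\end{enumerate}

\begin{lemma}
There is a critical particle.
\end{lemma}

\begin{proof}
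Suppose not. Choose $\phi$ as in (S) and a minimal $P\subset I^-(q_\phi)$. For large $k$, the set $P_k$ contains no particle. By (S), (B) and (R2), each interior point of $P_k$ has exactly one ray to the line $\phi=\text{const}$. By (R3) this ray varies continuously. The developed positions thus define a single-valued developing map of $P_k$, with image in the past of $q_\phi$. This contradicts Corollary \ref{cr:vacuum}.
\end{proof}

We normalize proper time so that the critical particles end at $s=0$. Then $T-f_{j,s}$ is comparable to $|s|$ on $A$.

Suppose that $f_x<T$ on $A$. By (R1), the rays from $x$ to the points over $A$ are linearly ordered. Two of them have the same developed data if no particle lies between them. So $A$ is the union of at most $N+1$ consecutive closed intervals, possibly reduced to points, on each of which $f_x=F_z$ for a single $z$. We call them the \emph{pieces} of $f_x$. Consecutive pieces are related by a bigon.

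Apply this to a critical particle and let $s\to0$. By Lemma \ref{lm:redshift}, $T$ is also piecewise of this form. We shrink $A$ so that
$$T=F_p\quad\text{on }A,\qquad\text{for some }p\in\uAdS.$$
Shrinking it once more, we can assume that (S) holds uniformly on $A$.

\subsection{Absence of infinite winding}

Distances near $p$ are measured in a fixed chart.

\begin{lemma}\label{lm:close}
After shrinking $A$, all developed positions of a critical point $x_j(s)$, along rays ending over $A$, satisfy $|z-p|\leq C|s|$ for small $|s|$.
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $A$, while $C_A$ is not. Let $u=T-f_{j,s}$, so that $0<u\leq C|s|$. Choose points in the first and last thirds of $A$ at which $u'$ exists and $|u'|\leq C_A|s|$ holds in the form $u'\geq-C_A|s|$ at the first and $u'\leq C_A|s|$ at the second. We work on the interval between them.

Let $d$ be the largest value of $|z-p|$ over the pieces. Let $\eta$ be the sum of the jumps of $u'$, which are all non-negative. On the longest piece, the bound on $F_p-F_z$ forces $|z-p|\leq C_A|s|$. By (S), Lemma \ref{lm:thin}(2) applies to the bigons between the pieces. So
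$$d\leq C_A|s|+C\eta.$$
On each piece $|u''|\leq Cd$. Integrating $u''$ gives
$$\eta\leq C_A|s|+C|A|\,d.$$
If $|A|$ is small, those inequalities yield $d\leq C_A|s|$. We replace $A$ by its middle third.
\end{proof}

Let $Q=\{(t,\phi):\phi\in A,\ T(\phi)-\epsilon'<t<T(\phi)\}$, for a small $\epsilon'$. Each critical particle meets $\partial J^-(q)$ exactly once, for every $q\in Q$.

\begin{prop}\label{pr:lines}
After shrinking $A$ and $\epsilon'$, all rays from a given critical particle to $Q$ give the same developed world line. This line passes through $p$.
\end{prop}

\begin{proof}
\emph{Limit velocities.} For a tangent vector $w$ at $p$, let $h_w(\phi)$ be the derivative of $z\mapsto F_z(\phi)$ in the direction $w$. This function is analytic in $\phi$, and it depends linearly and injectively on $w$. Put
$$u_{j,s}=(T-f_{j,s})/|s|.$$
By semi-concavity in $s$, the function $u_{j,s}$ converges pointwise as $s\to0$, and the $s$-derivatives of the barriers have the same limit. By Lemma \ref{lm:close}, on each piece $u_{j,s}=h_w+O(|s|)$ in the $C^2$ norm, where $w=(p-z)/|s|$ is bounded. So the limit is piecewise of the form $h_w$. We shrink $A$ so that it equals a single $h_{w_j}$.

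The $u_{j,s}$ are uniformly semi-convex, since their derivatives only jump upwards. So their slopes converge uniformly, after one more shrinking. This means that the slope $\sigma$ of a ray from the $j$-th particle to $(t,\phi)$ satisfies
\begin{equation}\label{eq:slopes}
\frac{T'(\phi)-\sigma}{T(\phi)-t}-\frac{h_{w_j}'(\phi)}{h_{w_j}(\phi)}\longrightarrow0
\end{equation}
uniformly as $T(\phi)-t\to0$.

Fix $\kappa>0$. On pieces of length at least $\kappa$, the developed velocities tend to $w_j$ as $s\to0$. Indeed they are bounded, and any limit $w$ satisfies $h_w=h_{w_j}$ on an interval. In particular $w_j$ is a future unit vector.

If $w_i\neq w_j$, then $h_{w_i}/h_{w_j}$ is not constant. We shrink $A$ so that its derivative does not vanish. Call \emph{cluster} a class of critical particles with the same $w_j$. By \eqref{eq:slopes}, if $\epsilon'$ is small, then for each $q\in Q$ the rays from different clusters to $q$ have slopes in disjoint intervals.

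\emph{The holonomy of a cluster is constant.} Fix a cluster, with limit velocity $w$ and masses $m_1,\dots,m_k$. For $q\in Q$, choose a ray from each of its particles to $q$. Let $\mu(q)$ be the simple loop which bounds a thin neighborhood of their union.

Its homotopy class does not depend on the choices. Indeed two rays from one particle form a bigon which, by (B), encloses only critical particles. The rays of those particles lie inside the bigon, so they belong to the same cluster. Adding the disk $\Delta$ to the union of the rays thus does not change $\mu(q)$.

By (R3), $\mu(q)$ is then locally constant. As $Q$ is connected, the corresponding element $g=(g_+,g_-)$ of Lemma \ref{lm:positive} does not depend on $q$.

\emph{A cluster has one element.} For each $s$, the pieces shorter than $\kappa$ have total length at most $(N+1)\kappa$. The map $s\mapsto f_{j,s}(\phi)$ is uniformly bi-Lipschitz. So, in every strip $\{T-\epsilon''<t<T\}$, the ends of the rays belonging to such pieces fill a proportion $O(\kappa)$ of the area.

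Fix $\kappa$ small. There are then points $q_n\in Q$ approaching the edge whose rays all belong to pieces of length at least $\kappa$. Along those rays, the developed world lines of the cluster tend to the geodesic through $p$ with velocity $w$. Let $a$ be its left center. Then, up to the order of the factors,
$$g_+=R_{a_{1,n}}(m_1)\cdots R_{a_{k,n}}(m_k),\qquad a_{i,n}\to a.$$
Hence $g_+=R_a(m)$, where $m=\sum m_i$. Since $g_+\leq\delta\gamma_+^{-1}$, we have $m<2\pi$.

The half-trace of $R_{a'}(\alpha)R_{a''}(\beta)$ is
$$\cos\frac\alpha2\cos\frac\beta2-\sin\frac\alpha2\sin\frac\beta2\,\cosh d(a',a'').$$
So if $\alpha+\beta<2\pi$ and the centers are close, this product is a rotation about a nearby point. Its angle is at least $\alpha+\beta$, with equality only if $a'=a''$. By induction on the number of factors, all the $a_{i,n}$ are equal for large $n$. The same holds for the right centers.

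So the developed world lines coincide. They meet the past light cone of $q_n$ at the same point. Hence the rays coincide, and so do the particles: $k=1$.

Now $g$ is the rotation of angle $m_1$ about the developed world line. This line is therefore constant, and it passes through $p$ by Lemma \ref{lm:close}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{tm:main}
For every initial datum, the boundary at infinity of the maximal development is complete.
\end{theorem}

\begin{proof}
We derive a contradiction from the standing assumption of this section. Let $c$ be a critical particle, and let $P=I^-(c)$. This past is admissible. Let $\Gamma$ be the group generated by the holonomies of the thin loops around the rays from the critical particles to $Q$. By Proposition \ref{pr:lines}, $\Gamma$ fixes $p$.

Let $x\in P$ be late, regular and interior. Then $f_x<T$ on $A$. By (S) and (B), the bigons from $x$ to $Q$ enclose only critical particles, together with their rays. So their holonomies lie in $\Gamma$. All rays from $x$ to $Q$ thus define the same germ of developing map modulo $\Gamma$. By (R3) this class is locally constant in $x$. Hence, for large $k$, the holonomy of $P_k$ lies in $\Gamma$.

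The particles which meet $P_k$ are critical, so they develop into radial lines. The curve $c$ develops onto a radial segment ending at $p$, and so $P_k$ develops into $I^-(p)$.

On the longest piece of $f_x$, the function $F_z$ is close to $F_p$, so $z$ is close to $p$. As $\Gamma$ acts linearly in the chart centered at $p$, the interior points of $P_k$ develop into
$$\{u\in I^-(0):\langle u,u\rangle\geq-1\}$$
for large $k$. The closure of this set in $\A$ leaves the chart only along a curve of $\partial\A$. The developing map is open, so $P_k$ contains no point of $\cI$. Neither does $\overline P\cap\{\tau>k\}$, because a point of $\cI$ in this set has earlier points of $\cI$ in $P_k$. So this set develops into the chart, and $P$ is conical.

Finally, the rays from $c(s)$ to $Q$ develop onto the null geodesics from a point tending to $p$ to the points over $A$. They vary continuously with $s$ and $\phi$. So there is a whole interval of directions in which all late points of $c$ emit a ray. This contradicts Proposition \ref{pr:cone}(2).
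\end{proof}

\begin{cor}\label{cr:chrono}
Let $X'$ be a time-oriented extension of $X$ with the same past boundary. No point of the Cauchy horizon of $\Sigma$, and no closed causal curve, lies in the causal past of the complete boundary $\cI$.
\end{cor}

\begin{proof}
For $q\in\cI$, the causal past of $q$ in $X$ is compact, and $X$ is open in $X'$. So a past-directed causal curve from $q$ never leaves $X$.
\end{proof}

\section{The black hole threshold}\label{sc:threshold}

The \emph{black hole region} of $X$ is the complement of $I^-(\cI)$.

\begin{theorem}\label{tm:threshold}
If $M<|J|$, the black hole region is empty, and every particle of $X_+$ has infinite proper time in the future.
\end{theorem}

\begin{proof}
One of $\gamma_\pm$ is a rotation, say $\gamma_+$. The set
$$\cK=\{g\in G:\id\leq g\leq\delta\gamma_+^{-1}\}$$
is then compact. Indeed its elements move all points by at most a constant less than $2\pi$, whereas the oscillation of $gx-x$ tends to $2\pi$ when $g$ diverges in $\operatorname{PSL}(2,\R)$. By Lemma \ref{lm:positive}, the left centers of the particles, developed along any simple arcs, lie in a compact subset of $\HH^2$.

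Fix $x_0^-\in I_-$, and let $q(w)$ be the projection of $(w,x_0^-)$. It belongs to $\cI$ for all large $w$, by Theorem \ref{tm:main}. For $x\in X_+$, let $W(x)$ be the least $w$ such that $q(w)\in J^+(x)$, or $\infty$ if there is none. The function $W$ is continuous, and it is finite exactly on $I^-(\cI)$.

Along a particle, the barriers used in Lemma \ref{lm:redshift} have bounded derivatives. So if $W$ is finite at one point of a particle, it is a Lipschitz function of proper time from there on. It is unbounded, as each $J^-(q(w))$ is compact. Such a particle therefore has infinite proper time. It remains to show that $W$ is finite everywhere.

Suppose not. Then $W=\infty$ on an open subset $B$ of some $S=S_k$. If $W=\infty$ along some particle, we take for $B$ a neighborhood of that particle. Let $O_w$ be the component of $\{W>w\}\cap S$ containing $B$, which we take to be connected. For $w\geq w_0$, its closure avoids $\partial S$ and the particles on which $W$ is finite. It is simply connected, since $J^-(q(w))\cap S$ is connected and contains $\partial S$.

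By (R2) and (R3), $W$ is locally a finite minimum of smooth functions near the points of $\partial O_w$. The coarea formula gives
$$\int_{w_0}^\infty\Phi(w)\,dw\leq\operatorname{area}(O_{w_0})<\infty,\qquad\text{where}\quad\Phi(w)=\int_{\partial O_w}\frac{d\ell}{|\nabla W|}.$$
For almost every $w$, the set $\partial O_w$ is a continuum of finite length, and $W$ is differentiable at almost all of its points. We show that $\Phi(w)$ is bounded below for those $w>w_0+1$, which is a contradiction.

Let $z_0$ be a fixed developing map on a simply connected part of $S$. Along a ray from $x\in\partial O_w$ to $q(w)$, the developing map is $\alpha_xz_0\beta_x^{-1}$ for some $\alpha_x,\beta_x\in G$. The corresponding smooth function is $\alpha_xz_0(\cdot)\beta_x^{-1}(x_0^-)$. Represent $w$ by a unit vector $\psi\in\R^2$, and let $\psi_x=\alpha_x^{-1}\psi$, which is defined up to sign. The derivative of $\alpha_x$ at $\alpha_x^{-1}w$ is $|\psi_x|^2$. So $|\nabla W|(x)$ is comparable to $|\psi_x|^2$, uniformly on compact subsets of the domain of $z_0$.

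\emph{First case: $B$ contains a particle.} Take a closed sector of straight segments in $D$ issued from this particle and avoiding the others. Define $z_0$ on this sector. Let $x$ be the first point of $\partial O_w$ on one of the segments. The segment and a ray from $x$ form a simple arc, since the ray projects into $\{W\leq w\}$. So $\alpha_x$ sends the fixed left center of the particle into a compact set. Hence $|\psi_x|$ and $|\nabla W|(x)$ are bounded. Those points $x$ form a set whose length is bounded below, and so $\Phi(w)$ is bounded below.

\emph{Second case: $W$ is finite on all particles.} Now $z_0$ is defined on all of $O_{w_0}$. The rays from two points $x,x'\in\partial O_w$ and an arc through $O_w$ form a simple loop. By Lemma \ref{lm:positive}, $\alpha_x\alpha_{x'}^{-1}$ or its inverse lies in $\cK$, modulo the center. Hence $\det(\psi_x,\psi_{x'})$ is bounded.

Choose $x'$ so that $|\psi_{x'}|$ is at least half of its supremum. The angle between the lines of $\psi_x$ and $\psi_{x'}$ is then $O(|\psi_x|^{-2})$. Let $\xi_x=\alpha_x^{-1}w$, and consider the function
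$$\chi=z_0(\cdot)^{-1}(\xi_{x'}).$$
At almost every $x\in\partial O_w$, the function $z_0(\cdot)^{-1}(\xi_x)$ has zero derivative along $\partial O_w$, because $W$ does. So the derivative of $\chi$ along $\partial O_w$ is $O(1/|\nabla W|)$. The oscillation of $\chi$ on $\partial O_w$ is therefore at most $C\Phi(w)$.

On the other hand, the level sets of $z\mapsto z^{-1}(\xi)$ are light-like planes, so $\chi$ has no critical point on $S$. Its oscillation on $\partial O_w$ is thus at least its oscillation on $B$. The latter is bounded below, uniformly in $\xi_{x'}$. So $\Phi(w)$ is again bounded below.
\end{proof}

\begin{remark}
The collisions of \cite{Lin} produce black holes with $J=0$ and arbitrarily small $M>0$, so for $J=0$ the threshold cannot be raised. We do not claim that a black hole forms whenever $M\geq|J|$. Nor do we prove that, once a black hole has formed, all the remaining particles fall into it.
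\end{remark}

\end{document}
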